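\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\gtop}{g_4^{\mathrm{top}}}
\newcommand{\cg}{\bar{\sigma}}

\title{The slice genus of satellites with odd winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A satellite operator of winding number $w$ multiplies the Seifert genus by $|w|$, up to a bounded error. Knot Floer homology shows that it does the same to the smooth slice genus of many knots. We show that this fails in general for every pattern of odd winding number other than $\pm1$. We construct a single sequence of knots $K_n$, of slice genus $n$ or $n+1$, such that for every pattern $P$ of odd winding number, the smooth and topological slice genera of $P(K_n)$ differ from $n$ by a constant depending only on $P$. The upper bound comes from a neighborhood of a M\"obius band in the $4$-ball, and the lower bound comes from Casson--Gordon signatures. As an application, a satellite operator of odd winding number is a similarity of the smooth concordance group up to bounded error if and only if its winding number is $\pm1$.
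\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{pattern} is an oriented knot $P\subset S^1\times D^2$, and its \emph{winding number} $w$ is its class in $H_1(S^1\times D^2)\cong\Z$. Tying the solid torus into a knot $K\subset S^3$, using the Seifert framing, turns $P$ into the satellite knot $P(K)$. Schubert \cite{Schubert} showed that for non-trivial $K$, the Seifert genus of $P(K)$ is $|w|g_3(K)$ plus a constant which depends only on $P$.

This paper concerns the corresponding problem in dimension four. We write $g_4(K)$ for the smooth slice genus of $K$, and $\gtop(K)\le g_4(K)$ for its locally flat version. Taking $|w|$ parallel copies of a surface for $K$ gives
\begin{equation}\label{eq:parallel}
g_4(P(K))\le |w|\,g_4(K)+C(P),
\end{equation}
for a constant $C(P)$. We prove that when $w$ is odd, there are knots of arbitrarily large slice genus for which the correct coefficient is $1$ rather than $|w|$. This is stated in Theorem~\ref{thm:main}.

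\subsection{Slice genus and winding number}

Several authors have shown that Equation~\eqref{eq:parallel} is often sharp up to a bounded error. The Ozsv\'ath--Szab\'o invariant satisfies $|\tau(K)|\le g_4(K)$, and $\tau(P(K))-|w|\tau(K)$ is bounded in terms of $P$. See Roberts \cite{Roberts} for general patterns, Hom \cite{Hom} for cables, and Eldridge \cite{Eldridge} for braided patterns. Consequently, $g_4(P(K))-|w|g_4(K)$ is bounded on the set of knots with $|\tau(K)|=g_4(K)$.

Feller, Miller and Pinz\'on-Caicedo \cite{FMP} contrast this with the topological category. For $w\ne0$, they show that
\begin{equation}\label{eq:FMP}
\lim_{n\to\infty}\frac{g_4(P(T_{2,2n+1}))}{g_4(T_{2,2n+1})}=|w|
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\gtop(P(T_{2,2n+1}))}{\gtop(T_{2,2n+1})}=1.
\end{equation}
The surfaces behind the second limit come from Freedman's work, and for $|w|\ge2$ and large $n$ the first limit shows that they cannot be made smooth. These results leave open whether the smooth behavior is universal:

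\begin{question}\label{q:main}
Let $P$ be a pattern of winding number $w$. If $g_4(K_n)\to\infty$, must $g_4(P(K_n))/g_4(K_n)$ converge to $|w|$?
\end{question}

By work of Cochran and Harvey \cite{CH}, the answer is yes when $|w|\le1$. Our main result gives a negative answer for all of the remaining patterns of odd winding number, using one sequence of companions:

\begin{thm}\label{thm:main}
There are algebraically slice knots $K_n$, for $n\ge1$, with the following properties.
\begin{enumerate}
\item We have $n\le \gtop(K_n)\le g_4(K_n)\le n+1$.
\item For every pattern $P$ of odd winding number, there is a constant $c(P)$ such that for all $n$,
\[
n-c(P)\le \gtop(P(K_n))\le g_4(P(K_n))\le n+c(P).
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:ratio}
If $P$ has odd winding number, then
\[
\lim_{n\to\infty}\frac{g_4(P(K_n))}{g_4(K_n)}=1.
\]
In particular, there are no constants $a>1$ and $b$ such that $g_4(P(K))\ge a\,g_4(K)-b$ for all knots $K$.
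\end{cor}

\subsection{Similarities of the concordance group}

The smooth concordance group $\cC$ has a metric $d(K,J)=g_4(K\#{-J})$. Cochran and Harvey \cite{CH} investigate to what extent satellite operators are self-similarities of this space. We will say that $f\colon\cC\to\cC$ is a \emph{rough similarity} if there is a $\lambda>0$ such that $d(f(K),f(J))-\lambda\, d(K,J)$ is bounded. Theorem~\ref{thm:main} determines which operators of odd winding number have this property:

\begin{cor}\label{cor:similarity}
A pattern of odd winding number $w$ induces a rough similarity of $\cC$ if and only if $w=\pm1$.
\end{cor}

We do not determine whether a limit smaller than $1$ can occur for odd $w$. In particular, we do not decide whether operators of odd winding number $|w|\ge3$ are quasi-isometric embeddings. Our lower bound uses the parity of $w$ in an essential way, and we consider only odd winding numbers.

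\subsection{M\"obius bands and Casson--Gordon signatures}

A neighborhood of a M\"obius band $M\subset B^4$ is an interval bundle over a solid Klein bottle $Q$. A null-homotopic knot in $Q$ therefore gives an annulus in $B^4$, and this annulus has disjoint parallel copies. The knot $K_n$ is a band sum of the boundary of such an annulus with a meridian $U$ of $\partial M$. To avoid the annulus, the surface that we find for $U$ has genus $n$. However, $U$ has order two in the homology of the complement of $M$. An odd number of copies of $U$ can therefore be filled in using the genus $n$ surface only once.

Twisted interval bundles were used by Kawauchi \cite{Kawauchi} to show that strongly negative amphichiral knots are rationally slice. The reduction from a general pattern to parallel strands is as in \cite{CH}. For the lower bound, we tie a knot and its mirror into a symmetric pair of curves and apply Gilmer's inequality \cite{Gilmer}. This follows the approach of Livingston \cite{Livingston} and Miller \cite{Miller} to amphichiral knots.

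\subsection{Organization}

In Section~\ref{sec:background}, we recall the results that we need about infections and Casson--Gordon signatures. In Section~\ref{sec:construction}, we construct the knots. We prove the upper bound in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. In Section~\ref{sec:proofs}, we deduce the results stated above.

\section{Background on Casson--Gordon signatures}\label{sec:background}

We write $X_K$ for the exterior of a knot $K$ and $\Sigma(K)$ for its double branched cover. We write $\sigma_K(\zeta)$ for the Levine--Tristram signature, with $\sigma_K(1)=0$ and $\sigma(K)=\sigma_K(-1)$. Throughout, $\omega=e^{2\pi i/3}$, and $O$ denotes the unknot.

\subsection{Characters of order three}

Let $\F_3^-$ be the rank one local system on $X_K$ in which a loop $\gamma$ acts by $(-1)^{\lk(\gamma,K)}$. The first cohomology of the double cover of $X_K$, with $\F_3$ coefficients, splits into eigenspaces of the deck transformation. The $(+1)$-eigenspace is $H^1(X_K;\F_3)$, and its generator is non-zero on the preimage of a meridian. The $(-1)$-eigenspace is $H^1(X_K;\F_3^-)$, and it vanishes on this curve, since the curve is invariant. Hence
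\begin{equation}\label{eq:twisted}
H^1(\Sigma(K);\F_3)\cong H^1(X_K;\F_3^-).
\end{equation}

Suppose that $\gamma\subset X_K$ is an oriented curve with even linking number, and let $\chi\in H^1(\Sigma(K);\F_3)$. The values of $\chi$ on the two lifts of $\gamma$ are negatives of each other. We write $\chi(\gamma)$ for either one. Whether $\chi(\gamma)$ vanishes does not depend on the choice of lift or orientation.

\begin{lem}\label{lem:restriction}
Let $P$ be a pattern of odd winding number, and set $r(P)=\dim H^1(\Sigma(P(O));\F_3)$. For any knot $R$, restriction to $X_R\subset X_{P(R)}$ gives a surjection
\[
H^1(\Sigma(P(R));\F_3)\to H^1(\Sigma(R);\F_3)
\]
whose kernel has dimension $r(P)$. If $\gamma\subset X_R$ has $\lk(\gamma,R)=0$, then a character and its restriction take the same value on $\gamma$, up to sign.
\end{lem}

\begin{proof}
Write $X_{P(R)}=X_R\cup_T E_P$, where $T$ is a torus and $E_P$ is the exterior of $P$ in the solid torus. A meridian of $R$ has odd linking number with $P(R)$. Thus the local system of $P(R)$ restricts to that of $R$ on $X_R$, and it is non-trivial on $T$. Since $2$ is invertible in $\F_3$, we have $H^*(T;\F_3^-)=0$. The Mayer--Vietoris sequence gives
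\[
H^1(X_{P(R)};\F_3^-)\cong H^1(X_R;\F_3^-)\oplus H^1(E_P;\F_3^-).
\]
The local system on $E_P$ does not depend on $R$. Taking $R=O$ shows that the last summand has dimension $r(P)$. The claims now follow from Equation~\eqref{eq:twisted}.
\end{proof}

\subsection{Gilmer's inequality}

To a character $\chi\in H^1(\Sigma(K);\Q/\Z)$ of prime power order, Casson and Gordon \cite{CG} associate a signature, usually written $\sigma_1\tau(K,\chi)$. We denote it by $\cg(K,\chi)\in\Q$. We identify $H^1(\Sigma(K);\F_3)$ with the characters of order dividing $3$.

\begin{thm}[{\cite[Theorem~1]{Gilmer}}]\label{thm:gilmer}
Suppose that $\gtop(K)=g$. Then the linking form on $H^1(\Sigma(K);\Q/\Z)$ splits as an orthogonal sum $H'\oplus H''$ such that:
\begin{enumerate}
\item The form on $H'$ has a presentation matrix of size $2g$.
\item The form on $H''$ has a metabolizer $G$, and every non-trivial $\chi\in G$ of prime power order satisfies $|\cg(K,\chi)+\sigma(K)|\le 4g$.
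\end{enumerate}
\end{thm}

Gilmer works in the smooth category. The result holds for locally flat surfaces by \cite{FQ}, and it is used in this form in \cite{Miller}. We only need the following consequence:

\begin{cor}\label{cor:gilmer}
If $\gtop(K)=g$ and $\dim H^1(\Sigma(K);\F_3)=m$, then $H^1(\Sigma(K);\F_3)$ has a subspace of dimension at least $m/2-g$ whose non-zero elements satisfy $|\cg(K,\chi)+\sigma(K)|\le4g$.
\end{cor}

\begin{proof}
The $3$-rank of $H'$ is at most $2g$, so the $3$-rank of $H''$ is at least $m-2g$. The linking form identifies $H''/G$ with the dual of $G$. Hence the $3$-rank of $H''$ is at most twice that of $G$. Take the elements of $G$ of order dividing $3$.
\end{proof}

\subsection{Infections}

Let $\gamma$ be an unknot in the interior of an oriented ball $C$, and let $J$ be a knot. Remove an open tubular neighborhood $\nu(\gamma)$ and glue in $X_J$, identifying the meridian and longitude of $J$ with the longitude and meridian of $\gamma$, respectively. The result is diffeomorphic to $C$, relative to the boundary. We obtain an embedding $C\setminus\nu(\gamma)\to C$ which is the identity near $\partial C$. We call this embedding \emph{infection along $\gamma$ by $J$}.

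Given an unlink in $S^3$, we can infect along all of its components by using disjoint balls. Infection preserves linking numbers, and therefore it preserves Seifert framings. The following is the winding number zero case of Litherland's satellite formulas, applied once for each component.

\begin{thm}[\cite{Litherland}]\label{thm:litherland}
Let $\gamma_1\cup\dots\cup\gamma_m$ be an unlink in $S^3$ which is disjoint from a knot $R$, with $\lk(\gamma_k,R)=0$ for all $k$. Let $K$ be the image of $R$ under infection along each $\gamma_k$ by $J_k$. Then $K$ and $R$ are algebraically concordant, and there is an identification $H^1(\Sigma(K);\F_3)\cong H^1(\Sigma(R);\F_3)$ under which
\[
\cg(K,\chi)=\cg(R,\chi)+2\sum_{k=1}^m\sigma_{J_k}\big(\omega^{\chi(\gamma_k)}\big)
\]
for every non-zero $\chi$.
\end{thm}

The overall sign of the sum depends on conventions, and plays no role below.

\section{Construction of the knots}\label{sec:construction}

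In this section, we construct a knot $K_{n,N}$ for each pair of positive integers $n$ and $N$. In Section~\ref{sec:proofs}, we will choose $N$ in terms of $n$.

\subsection{A neighborhood of a M\"obius band}

Fix a smooth, properly embedded M\"obius band $M\subset B^4$, for example the standard band in $S^3$ with its interior pushed in. Let $W$ be a closed tubular neighborhood of $M$, and let $V=W\cap S^3$. Then $V$ is a solid torus with core $\partial M$.

The band $M$ is an interval bundle over its central circle. The disk bundle $W\to M$ is pulled back from its restriction $Q$ to this circle. Since $W$ is orientable and $M$ is not, $Q$ is a solid Klein bottle. We obtain an interval bundle
\[
\pi\colon W\to Q
\]
with zero section $Q\subset W$. The endpoints of its fibers form $V$, and $\pi|_V$ is the orientation double cover of $Q$. We choose coordinates so that
\[
V=D^2\times(\R/2\Z),\qquad Q=V/\iota,\qquad \iota(z,s)=(\bar z,s+1).
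\]
Note that $\iota$ reverses the orientation of $V\subset S^3$. We will not need to know the framing of $\partial M$ determined by these coordinates.

Let $D\subset Q$ be the image of $D^2\times\{0\}$. It is a fiber of $W\to M$, and we identify $Q\setminus D$ with $D^2\times(0,1)$. Enlarge $D^2\times\{0\}$ slightly to a disk $\Delta\subset S^3$ with $\Delta\cap V=D^2\times\{0\}$, and set
\[
U=\partial\Delta\subset S^3\setminus V.
\]
For a subset $S\subset Q\setminus D$, we write $S^0$ for its lift to $D^2\times(0,1)$, and $S^1=\iota(S^0)$ for its other lift.

\subsection{Curves in the solid Klein bottle}

Choose nested balls $B\subset \operatorname{int}B'$ in the interior of $Q\setminus D$. Let $\ell\subset\operatorname{int}B'$ be a connected sum of $n$ trefoils. We position $\ell$ so that it consists of a knotted arc in $B$, closed up by an arc outside $B$ which is parallel into $\partial B$. Let $Y$ be the double cover of $B$ branched along $\ell\cap B$. Then $Y$ is a punctured connected sum of lens spaces, and
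\[
H_1(Y)\cong(\Z/3)^n.
\]
Fix a basis $e_1,\dots,e_n$, with one element for each trefoil.

Each $e_i$ is represented by a lift of a loop in $B\setminus\ell$ which has linking number zero with $\ell$. For example, one may take $xy^{-1}$, where $x$ and $y$ are two meridians generating the group of the $i$-th trefoil. Choose disjoint curves $\alpha_i,\beta_i',\beta_i''\subset \operatorname{int}B\setminus\ell$ in the free homotopy class of this loop. Crossing changes among these $3n$ curves do not affect their homotopy classes in $B\setminus\ell$. We may therefore assume that they bound disjoint disks in $B$. These disks are allowed to meet $\ell$.

For each $i$, join $\beta_i'$ to $\beta_i''$ by a band which runs once around $Q$, crossing $D$ exactly once, in the direction of increasing $s$. We choose the bands to be disjoint from each other and from $\ell$, and to meet the $3n$ disks only in their attaching arcs. Let $\beta_i$ be the resulting band sum. We list the curves $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ as $\gamma_1,\dots,\gamma_{2n}$.

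The curves $\gamma_k$ bound disjoint disks in $Q$, so they are unknots in disjoint balls $C_k\subset\operatorname{int}Q$. Each $C_k$ lifts to two disjoint balls in $V$. Hence the preimages of the $\gamma_k$ form a $4n$-component unlink in $S^3$. We write $\gamma_k^0$ and $\gamma_k^1$ for the lifts of $\gamma_k$, where $\beta_i^j$ is the lift whose band starts in $B^j$. By construction:
\begin{equation}\label{eq:bands}
\text{the band of $\beta_i^0$ misses $\Delta$, and the band of $\beta_i^1$ crosses $\Delta$ once.}
\end{equation}

\subsection{The knots $R_n$ and $K_{n,N}$}

Orient $U$ and $\ell$. Give $\ell^0$ the orientation lifted from $\ell$, and give $\ell^1$ the opposite of the lifted orientation. The link $U\cup\ell^0\cup\ell^1$ is completely split. Join its components by two oriented bands, disjoint from $B^0\cup B^1$, to form the connected sum
\[
R_n=U\#\ell^0\#\ell^1.
\]
By making these bands thin and generic, we arrange that they miss all of the curves $\gamma_k^j$. Then $\lk(\gamma_k^j,R_n)=0$. Since $\iota$ reverses orientation, $\ell^1$ is the reverse of the mirror of $\ell^0$, so $R_n$ is ribbon.

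Let $J_k$ be the connected sum of $2^{k-1}N$ right-handed trefoils. Then
\begin{equation}\label{eq:signatures}
\sigma_{J_k}(\omega)=\sigma_{J_k}(\omega^{-1})=-2^kN.
\end{equation}
Orient $C_k$ using its lift which contains $\gamma_k^0$. Infection along each $\gamma_k$ by $J_k$ gives an embedding
\[
f\colon Q\setminus\textstyle\bigcup_k\nu(\gamma_k)\to Q
\]
which is the identity outside the balls $C_k$. Lift $f$ to $V$ and extend it by the identity to obtain
\[
\tilde f\colon S^3\setminus\textstyle\bigcup_{k,j}\nu(\gamma_k^j)\to S^3.
\]
The map $\tilde f$ is infection along each $\gamma_k^0$ by $J_k$, and along each $\gamma_k^1$ by the mirror of $J_k$.

\begin{define}
We set $K_{n,N}=\tilde f(R_n)$ and $\eta=f(\ell)\subset Q$.
\end{define}

The knot $K_{n,N}$ is algebraically slice by Theorem~\ref{thm:litherland}. The next lemma lists the properties which we use for the upper bound.

\begin{lem}\label{lem:geometry}
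The knot $\eta$ has the following properties.
\begin{enumerate}
\item The surface $A=\pi^{-1}(\eta)$ is a properly embedded annulus in $B^4$, and each component of $\partial A$ has linking number zero with $U$.
\item The knot $K_{n,N}$ is obtained from the oriented link $U\cup\partial A$ by attaching two oriented bands.
\item The curve $\partial D$ bounds a connected, orientable surface $F_n\subset Q\setminus\eta$ of genus $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The knots $\eta$ and $\ell$ agree outside a union of disjoint balls, so $\eta$ is null-homotopic in $Q$. Thus the interval bundle over $\eta$ is trivial, and both lifts of $\eta$ are null-homotopic in $V$. This proves the first claim.

By our choice of orientations, we can orient $A$ so that $\partial A=\tilde f(\ell^0\cup\ell^1)$. Also $\tilde f(U)=U$. The second claim follows by applying $\tilde f$ to the two bands used to form $R_n$.

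For the third claim, note that $D$ misses $\ell$ and each $\alpha_i$, and meets each $\beta_i$ in two points. These points divide $\beta_i$ into two arcs, and each arc leaves and returns to $D$ on the same side. Add a tube to $D$ along one of the two arcs, for each $i$. We obtain an orientable surface of genus $n$ which misses $\ell$ and all of the neighborhoods $\nu(\gamma_k)$. Let $F_n$ be its image under $f$.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section, we prove the following:

\begin{prop}\label{prop:upper}
For every pattern $P$ of odd winding number, there is a constant $c_+(P)$ such that
\[
g_4(P(K_{n,N}))\le n+c_+(P)
\]
for all $n$ and $N$. Furthermore, $g_4(K_{n,N})\le n+1$.
\end{prop}

We use the standard fact that an oriented link in the boundary of an oriented $4$-manifold bounds a smooth, properly embedded, oriented surface whenever it is null-homologous in the $4$-manifold. To see this, take a generically immersed surface and replace a neighborhood of each double point with an annulus.

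\subsection{Parallel copies of the meridian}

Write $U^{(w)}$ for $w$ coherently oriented, $0$-framed parallel copies of $U$ in $S^3\setminus V$. Let $Z$ be the closure of $B^4\setminus W$. Both $U^{(w)}$ and $\partial D$ lie in $\partial Z$.

\begin{lem}\label{lem:meridians}
For each odd $w\ge1$, there is a properly embedded, oriented surface $G_w\subset Z$ whose boundary is $U^{(w)}$ together with one copy of $\partial D$, suitably oriented. It does not depend on $n$ or $N$. We may take $G_1$ to be an annulus.
\end{lem}

\begin{proof}
By Alexander duality,
\[
H_1(Z;\Z)\cong H^2(M,\partial M;\Z)\cong\Z/2.
\]
The curve $\partial D$ is a fiber of the normal circle bundle of $M$, and each component of $U^{(w)}$ is isotopic in $\partial Z$ to such a fiber. All of these curves therefore represent the same class in $H_1(Z)$. Since $w+1$ is even, their union is null-homologous, and it bounds a surface. None of this data involves $n$ or $N$. When $w=1$, the trace of an isotopy from $U$ to $\partial D$, pushed into $Z$, gives the required annulus. Explicitly, one may use the fibers over an arc in $M$, together with the annulus $\Delta\cap Z$.
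\end{proof}

\subsection{Surfaces for satellites}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Write $K=K_{n,N}$. Reversing the orientation of $P$ does not change $g_4(P(K))$, so we assume that $w>0$. We build a surface in three layers. The first two lie in successive collars of $S^3$.

The pattern $P$ is homologous in $S^1\times D^2$ to $w$ parallel longitudes. Fix an oriented cobordism between them in $(S^1\times D^2)\times[0,1]$. Tying the solid torus into $K$ gives a cobordism from $P(K)$ to the $0$-framed parallel link $K^{(w)}$. This is the first layer.

Let $\Lambda=U\cup\partial A$. A nowhere zero normal vector field along $\eta\subset Q$ pulls back to a normal vector field along $A$. This gives a framing of $\partial A$ whose push-off $\partial A'$ bounds an annulus disjoint from $A$. Hence $\lk(\partial A,\partial A')=0$. Give $U$ the $0$-framing, with push-off $U'$, and let $\Lambda'=U'\cup\partial A'$. By Lemma~\ref{lem:geometry}(1),
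\[
\lk(\Lambda,\Lambda')=\lk(U,U')+2\lk(U,\partial A)+\lk(\partial A,\partial A')=0.
\]

The two bands of Lemma~\ref{lem:geometry}(2) give a cobordism $S\subset S^3\times[0,1]$ from $K$ to $\Lambda$, which is a sphere with four holes. Since $S$ is built from $\Lambda$ using only $1$-handles, the framing of $\Lambda$ extends to a nowhere zero normal vector field on $S$. Let $K'$ be the resulting push-off of $K$. The surface $S$ is disjoint from its push-off, so
\[
\lk(K,K')=\lk(\Lambda,\Lambda')=0.
\]
Thus $w$ parallel copies of $S$ form a cobordism from $K^{(w)}$ to the union of $U^{(w)}$ with $w$ parallel copies of $\partial A$. This is the second layer.

The last layer lies in $B^4$. The $w$ copies of $\partial A$ bound the disjoint annuli $\pi^{-1}(\eta_1),\dots,\pi^{-1}(\eta_w)$, where $\eta_1,\dots,\eta_w$ are push-offs of $\eta$ in $Q$. We take these push-offs close enough to $\eta$ that they miss the surface $F_n$ of Lemma~\ref{lem:geometry}(3). View $F_n$ as lying in the zero section $Q\subset W$. Then $F_n$ misses the annuli. The surface $G_w$ also misses them, since it lies in $Z$. After orienting $F_n$ appropriately and smoothing corners,
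\[
G_w\cup_{\partial D}F_n
\]
is an oriented surface with boundary $U^{(w)}$ which is disjoint from all of the annuli.

The three layers form a smoothly embedded, oriented surface with boundary $P(K)$. Apart from $F_n$, the pieces and the way in which they are glued depend only on $P$, as abstract surfaces. Our surface is therefore obtained from a fixed abstract surface by replacing a disk with a surface of genus $n$. Discarding any closed components gives the first inequality.

For $K$ itself, the surface is $S\cup A\cup G_1\cup F_n$. It is connected and has Euler characteristic $-2+0+0+(1-2n)$, so its genus is $n+1$.
\end{proof}

\section{The lower bound}\label{sec:lower}

The infections along $\gamma_k^0$ and $\gamma_k^1$ use mirror image knots. Their contributions to $\cg$ therefore cancel, unless the character vanishes on exactly one of the two curves. We now show that for a non-zero character, they cannot cancel for every $k$.

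\subsection{Characters of $R_n$}

\begin{lem}\label{lem:characters}
The space $H^1(\Sigma(R_n);\F_3)$ has dimension $2n$. For each non-zero $\chi\in H^1(\Sigma(R_n);\F_3)$, there is an index $k$ such that exactly one of $\chi(\gamma_k^0)$ and $\chi(\gamma_k^1)$ is zero.
\end{lem}

\begin{proof}
Choose a Seifert surface $E\subset B'$ for $\ell$, in general position with respect to the curves and bands. Let $\widehat E$ be the sum of $E^0$, $E^1$, $\Delta$ and the two bands used to form $R_n$. This is a $2$-chain whose boundary is $R_n$, modulo $2$. We may therefore label the two sheets of $\Sigma(R_n)$ over the complement of $\widehat E$, in such a way that they are exchanged whenever one crosses $\widehat E$. We label the sheets of $Y$ in the same way, using $E\cap B$.

Since $\widehat E\cap B^j=(E\cap B)^j$, the part of $\Sigma(R_n)$ lying over $B^j$ is identified with $Y$, compatibly with the labels. Denote it by $Y^j$. The complement of $Y^0\cup Y^1$ is a twice-punctured $3$-sphere, so
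\[
H_1(\Sigma(R_n))\cong H_1(Y^0)\oplus H_1(Y^1)\cong(\Z/3)^{2n}.
\]
Let $a_i$ and $b_i$ be the values of $\chi$ on the copies of $e_i$ in $Y^0$ and $Y^1$, respectively. By the choice of $\alpha_i$,
\begin{equation}\label{eq:alpha}
\chi(\alpha_i^0)=\pm a_i\qquad\text{and}\qquad\chi(\alpha_i^1)=\pm b_i.
\end{equation}

Next we consider $\beta_i$. Orient $\beta_i'$ and $\beta_i''$ compatibly with $\beta_i$, and base them at the two ends of the core of the band. Their lifts to $Y$ which start on the first sheet represent $u_ie_i$ and $v_ie_i$, for some signs $u_i,v_i\in\{\pm1\}$. Let $m_i$ be the number of points in which the core of the band meets $E$.

A lift of $\beta_i^j$ to $\Sigma(R_n)$ is a band sum of lifts of its two summands. These lifts start on the same sheet if and only if the core of the band crosses $\widehat E$ an even number of times. The core of the band of $\beta_i^j$ meets $E^0\cup E^1$ in $m_i$ points, and misses the two bands of $R_n$. By \eqref{eq:bands}, it meets $\Delta$ in $j$ points. Hence
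\[
\chi(\beta_i^0)=\pm\big(u_ia_i+(-1)^{m_i}v_ib_i\big)
\quad\text{and}\quad
\chi(\beta_i^1)=\pm\big(u_ib_i+(-1)^{m_i+1}v_ia_i\big).
\]
Setting $s_i=(-1)^{m_i}u_iv_i$, we can rewrite this as
\begin{equation}\label{eq:beta}
\chi(\beta_i^0)=\pm(a_i+s_ib_i)\qquad\text{and}\qquad\chi(\beta_i^1)=\pm(a_i-s_ib_i).
\end{equation}

Since $\chi\ne0$, there is an $i$ with $(a_i,b_i)\ne(0,0)$. If exactly one of $a_i$ and $b_i$ is zero, then Equation~\eqref{eq:alpha} shows that we can take $\gamma_k=\alpha_i$. Otherwise $a_i,b_i\in\{\pm1\}\subset\F_3$, so exactly one of $a_i+b_i$ and $a_i-b_i$ is zero. In this case, Equation~\eqref{eq:beta} shows that we can take $\gamma_k=\beta_i$.
\end{proof}

\subsection{Casson--Gordon signatures of satellites}

\begin{prop}\label{prop:lower}
Let $P$ be a pattern of odd winding number, and let $n\ge1$. For all sufficiently large $N$,
\[
\gtop(P(K_{n,N}))\ge n-\frac{r(P)}{2}.
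\]
\end{prop}

\begin{proof}
Write $r=r(P)$. Let $\Theta$ be the maximum of $|\cg(P(R_n),\chi)+\sigma(P(R_n))|$ over the finitely many non-zero $\chi\in H^1(\Sigma(P(R_n));\F_3)$. This number does not depend on $N$. Suppose that
\[
4N>\Theta+4n.
\]

We form $P(R_n)$ in a thin neighborhood of $R_n$, so that the curves $\gamma_k^j$ lie in $X_{R_n}$. They have linking number zero with $P(R_n)$. Since $\tilde f$ preserves Seifert framings, the knot $L=P(K_{n,N})$ is equal to $\tilde f(P(R_n))$. By Theorem~\ref{thm:litherland}, we have $\sigma(L)=\sigma(P(R_n))$, and we may identify the characters of $L$ with those of $P(R_n)$. Combining that theorem with Equation~\eqref{eq:signatures} gives
\begin{equation}\label{eq:difference}
\cg(L,\chi)-\cg(P(R_n),\chi)=-4N\sum_{k=1}^{2n}2^{k-1}\big(\delta_k^0-\delta_k^1\big).
\end{equation}
In the above, $\delta_k^j$ is $1$ if $\chi(\gamma_k^j)\neq0$, and $0$ otherwise.

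Suppose, for contradiction, that $g=\gtop(L)$ is less than $n-r/2$. By Lemmas~\ref{lem:restriction} and~\ref{lem:characters}, the space $H^1(\Sigma(L);\F_3)$ has dimension $2n+r$. The subspace given by Corollary~\ref{cor:gilmer} therefore has dimension at least
\[
n+\frac r2-g>r.
\]
It cannot be contained in the kernel of the restriction map of Lemma~\ref{lem:restriction}. Hence there is a character $\chi$ whose restriction to $R_n$ is non-zero, and which satisfies
\begin{equation}\label{eq:small}
|\cg(L,\chi)+\sigma(L)|\le4g<4n.
\end{equation}

By Lemma~\ref{lem:characters}, the numbers $\delta_k^0-\delta_k^1\in\{-1,0,1\}$ are not all zero. A non-empty signed sum of distinct powers of $2$ is a non-zero integer. The right side of Equation~\eqref{eq:difference} thus has absolute value at least $4N$. It follows that
\[
|\cg(L,\chi)+\sigma(L)|\ge4N-\Theta>4n,
\]
which contradicts Equation~\eqref{eq:small}.
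\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are countably many isotopy classes of patterns of odd winding number. List them as $P_1,P_2,\dots$, with $P_1$ equal to the core of the solid torus. For each $n$, choose $N(n)$ large enough that Proposition~\ref{prop:lower} holds for all of $P_1,\dots,P_n$. Set
\[
K_n=K_{n,N(n)}.
\]
We observed in Section~\ref{sec:construction} that these knots are algebraically slice.

Since $P_1(K_n)=K_n$ and $r(P_1)=0$, we have $\gtop(K_n)\ge n$. Proposition~\ref{prop:upper} gives $g_4(K_n)\le n+1$. This proves the first claim.

Now let $P=P_j$. If $n\ge j$, then $\gtop(P(K_n))\ge n-r(P)/2$. If $n<j$, then $\gtop(P(K_n))\ge0>n-j$. Together with Proposition~\ref{prop:upper}, this proves the second claim with
\[
c(P)=\max\{c_+(P),\,r(P)/2,\,j\}.\qedhere
\]
\end{proof}

Corollary~\ref{cor:ratio} follows immediately from Theorem~\ref{thm:main}.

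\begin{proof}[Proof of Corollary~\ref{cor:similarity}]
Cochran and Harvey \cite{CH} show that an operator of winding number $1$ is within a bounded distance of the identity, and that an operator of winding number $-1$ is within a bounded distance of orientation reversal. Both of these maps are isometries. Hence operators of winding number $\pm1$ are rough similarities.

Conversely, suppose that $P$ has odd winding number $w$ and induces a rough similarity with constant $\lambda$. The quantities $d(P(K),P(O))$ and $g_4(P(K))$ differ by at most $g_4(P(O))$. Therefore $g_4(P(K))-\lambda g_4(K)$ is bounded, independently of $K$. Taking $K=T_{2,2n+1}$ and using Equation~\eqref{eq:FMP}, we obtain $\lambda=|w|$. Taking $K=K_n$ and using Corollary~\ref{cor:ratio}, we obtain $\lambda=1$. Hence $w=\pm1$.
\end{proof}

\begin{thebibliography}{FMP22}

\bibitem[CG86]{CG}
A.~J. Casson and C.~McA. Gordon, \emph{Cobordism of classical knots}, \`A la recherche de la topologie perdue, Progr. Math. \textbf{62}, Birkh\"auser, 1986.

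\bibitem[CH18]{CH}
T.~D. Cochran and S.~Harvey, \emph{The geometry of the knot concordance space}, Algebr. Geom. Topol. \textbf{18} (2018). arXiv:1404.5076.

\bibitem[Eld26]{Eldridge}
A.~Eldridge, \emph{The Ozsv\'ath--Szab\'o tau-invariant of braided satellites}, 2026. arXiv:2606.10351.

\bibitem[FMP22]{FMP}
P.~Feller, A.~N. Miller and J.~Pinz\'on-Caicedo, \emph{The topological slice genus of satellite knots}, Algebr. Geom. Topol. \textbf{22} (2022).

\bibitem[FQ90]{FQ}
M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Math. Ser. \textbf{39}, Princeton University Press, 1990.

\bibitem[Gil82]{Gilmer}
P.~M. Gilmer, \emph{On the slice genus of knots}, Invent. Math. \textbf{66} (1982), 191--197.

\bibitem[Hom14]{Hom}
J.~Hom, \emph{Bordered Heegaard Floer homology and the tau-invariant of cable knots}, J. Topol. \textbf{7} (2014).

\bibitem[Kaw09]{Kawauchi}
A.~Kawauchi, \emph{Rational-slice knots via strongly negative-amphicheiral knots}, Commun. Math. Res. \textbf{25} (2009).

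\bibitem[Lit84]{Litherland}
R.~A. Litherland, \emph{Cobordism of satellite knots}, Four-manifold theory (Durham, N.H., 1982), Contemp. Math. \textbf{35}, Amer. Math. Soc., 1984, 327--362.

\bibitem[Liv99]{Livingston}
C.~Livingston, \emph{Order 2 algebraically slice knots}, Proceedings of the Kirbyfest, Geom. Topol. Monogr. \textbf{2}, 1999.

\bibitem[Mil22]{Miller}
A.~N. Miller, \emph{Amphichiral knots with large 4-genus}, Bull. Lond. Math. Soc. \textbf{54} (2022).

\bibitem[Rob12]{Roberts}
L.~P. Roberts, \emph{Some bounds for the knot Floer $\tau$-invariant of satellite knots}, Algebr. Geom. Topol. \textbf{12} (2012). arXiv:0912.4296.

\bibitem[Sch53]{Schubert}
H.~Schubert, \emph{Knoten und Vollringe}, Acta Math. \textbf{90} (1953).

\end{thebibliography}

\end{document}
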